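\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumerate}
\usepackage{natbib}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\sbf}{\bm{s}}
\newcommand{\ebf}{\bm{e}}
\newcommand{\one}{\bm{1}}
\newcommand{\zero}{\bm{0}}
\newcommand{\crv}{\bm{\tilde\mu}}
\newcommand{\co}{^{\textup{co}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf An elementary proof for the \\ Wasserstein index of dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wasserstein index of dependence summarizes the joint law of $d\ge2$
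completely random measures with equal marginals by a single number. Catalano,
Lavenant, Lijoi and Pr\"unster proved that it lies in $[0,1]$, with the two
endpoints characterizing independence and complete dependence. Their argument
solves a transport problem between L\'evy measures together with its dual. We
prove the same theorem from the definition of the distance. A size-biased choice
of coordinate turns any coupling between independence and complete dependence
into one between a given L\'evy measure and complete dependence, at exactly the
same cost. An exchange of partners then settles the equality case. The proof
needs no duality, convex analysis or quantile functions, and it does not use the
existence of an optimal coupling.
\end{abstract}

\noindent
{\it Keywords:} Completely random measure $|$ Index of dependence $|$ L\'evy
measure $|$ Size bias $|$ Wasserstein distance.

\section{Introduction}

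In many Bayesian nonparametric models each of several groups of observations is
governed by its own completely random measure \citep{Kingman1967}. How much the
groups learn from each other depends on the joint law of these measures. At one
extreme the measures coincide and the groups are pooled. At the other they are
independent and nothing is shared. To place a model between the two,
\citet{CLLP2024}, building on \citet{CLP2021}, compute a transport distance from
its L\'evy measure to the completely dependent one, and divide by the largest
value this distance can take. Their main theorem rests on the fact that the
largest value is reached under independence and, for infinitely active measures,
nowhere else.

We give a short proof of this fact in two steps. $1)$ The independent L\'evy
measure arises from any other L\'evy measure with the same marginals by splitting
each jump into its coordinates. Given a coupling of the split jumps, we let the
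whole jump inherit the partner of one of its coordinates, chosen with probability
proportional to its size. The cost does not change, and this proves the
inequality. $2)$ If some jumps have two positive coordinates, the new coupling
either leaves partners unused or matches these jumps with very small partners.
Under infinite activity, an exchange of partners lowers the cost in both cases.
This proves that the inequality is strict.

The transport distance is due to \citet{FigalliGigli2010} and was adapted to
L\'evy measures by \citet{Guillen2019}. Other dependence measures based on
optimal transport are surveyed in \citet{CatalanoLavenant2025}. For probability
measures, the couplings farthest from independence were recently found by
\citet{Schrott2026} for Gaussian marginals and by \citet{Ansari2026} for two
uniform marginals. The latter also builds a coupling for a general law out of one
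for the extremal law, by a different construction. The special role of measures
carried by the axes has a classical counterpart in risk theory: mutually
exclusive risks have the smallest sum in convex order
\citep{DhaeneDenuit1999,CheungLo2013}.

The closest work is the original proof in \citet{CLLP2024}, which is the only one
we know. It imports the existence of optimal couplings, their characterization by
cyclical monotonicity, and duality with attainment. It then solves the
one-dimensional problem and lifts the optimal coupling and convex potentials to
dimension $d$. It concludes by superadditivity of convex functions, with an
analysis of subdifferentials for the equality case. That route also produces an
integral formula for the index, which is a separate result and is not reproved
here. From it we keep only the scaling of the distance and the expansion of the
square in \eqref{eq:gain} below. Our two devices are themselves classical.
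Choosing a summand in proportion to its size is a standard tool of size biasing
\citep[Section~2.4]{Arratia2019}, and exchanging partners is the usual way to
show that optimal couplings are monotone \citep{GangboMcCann1996}. Conditions
under which monotone couplings of infinite measures draw no mass from the origin
are studied by \citet{Reber2026}. What we add is the cost-preserving construction
of step~$1)$ and the observation that these two devices suffice.

Section~\ref{sec:main} recalls the index and states the theorem.
Section~\ref{sec:wass} presents the two steps and Section~\ref{sec:eval} combines
them. Section~\ref{sec:example} shows by an example why infinite activity is
needed. All proofs are in the Supplementary Material that follows.

\section{Main result}
\label{sec:main}

We work in the setting of \citet{CLLP2024}. Fix $d\ge2$ and a Polish space $\X$.
Write $\Omega_d=[0,+\infty)^d\setminus\{\zero\}$ and $\one=(1,\dots,1)$, and let
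$\ebf_1,\dots,\ebf_d$ be the canonical basis.

A vector $\crv=(\tilde\mu_1,\dots,\tilde\mu_d)$ of random measures on $\X$ is a
\emph{completely random vector} (CRV) if its values on disjoint Borel sets are
independent. We consider CRVs without fixed atoms and, as in that paper, without
drift. Their law is determined by the L\'evy intensities $\nu_A$, the unique
measures on $\Omega_d$ such that
\begin{equation}
\label{eq:levy}
-\log\mathbb{E}\big(e^{-\bm\lambda\cdot\crv(A)}\big)
=\int_{\Omega_d}(1-e^{-\bm\lambda\cdot\sbf})\,\ddr\nu_A(\sbf)
\end{equation}
for all $\bm\lambda\in[0,+\infty)^d$ and all Borel sets $A\subset\X$. The CRV is
\emph{homogeneous} if $\nu_A=\alpha(A)\nu$ for a finite nonzero measure $\alpha$
and a L\'evy measure $\nu$.

We say that $\nu$ \emph{has marginals} $\bar\nu$ if, for every $j$, the image of
$\nu$ under $\sbf\mapsto s_j$ equals $\bar\nu$ on $\Omega_1=(0,+\infty)$. This is
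the case when the $\tilde\mu_j$ have the same law. Finite second moments of
$\crv$ give $M_2(\bar\nu)=\int t^2\,\ddr\bar\nu(t)<+\infty$, and \emph{infinite
activity} means that $\bar\nu(\Omega_1)=+\infty$.

Two CRVs with the same marginal laws as $\crv$ serve as references: $\crv\co$,
whose components are almost surely equal, and $\crv^\perp$, whose components are
independent. By \eqref{eq:levy} they are homogeneous, with the same $\alpha$ and
with L\'evy measures
\[
\nu\co=(t\mapsto t\one)_\#\bar\nu,
\qquad
\nu^\perp=\sum_{j=1}^d(t\mapsto t\ebf_j)_\#\bar\nu ,
\]
where $\#$ denotes the image measure. With $\W_*$ as in
Definition~\ref{def:wass} below, set
$\D(\crv^1,\crv^2)=\sup_A\W_*(\nu^1_A,\nu^2_A)$. The Wasserstein index of
dependence is
\begin{equation}
\label{eq:index}
I_\W(\crv)=1-\frac{\D(\crv,\crv\co)^2}{\sup_{\crv'}\D(\crv',\crv\co)^2},
\end{equation}
where $\crv'$ ranges over all CRVs, homogeneous or not, that share the marginal
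laws of $\crv$.

\begin{theorem}[\citealp{CLLP2024}, Theorem~1]
\label{th:main}
Suppose that the CRV $\crv$ is homogeneous and infinitely active, has no fixed
atoms, and has equal marginals and finite second moments. Then
\begin{enumerate}[(i)]
\item $0\le I_\W(\crv)\le1$;
\item $I_\W(\crv)=1$ exactly when $\crv$ has the law of $\crv\co$;
\item $I_\W(\crv)=0$ exactly when $\crv$ has the law of $\crv^\perp$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:finite}
As in the original paper, infinite activity is used only to deduce independence
from $I_\W(\crv)=0$. The other assertions are proved for every $\bar\nu\ne0$.
\end{remark}

\section{Wasserstein distance from complete dependence}
\label{sec:wass}

Let $\M_2(\Omega_d)$ be the set of positive Borel measures on $\Omega_d$ with
finite second moment. Such measures are finite outside every neighborhood of the
origin.

\begin{definition}
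\label{def:wass}
An extended coupling of $\nu^1,\nu^2\in\M_2(\Omega_d)$ is a positive Borel
measure $\gamma$ on $\Omega_{2d}$ whose two projections on $[0,+\infty)^d$ agree
on $\Omega_d$ with $\nu^1$ and $\nu^2$, respectively. The extended Wasserstein
distance is given by
\[
\W_*(\nu^1,\nu^2)^2=\inf_\gamma\int\|\sbf-\sbf'\|^2\,\ddr\gamma(\sbf,\sbf'),
\]
with the infimum taken over extended couplings.
\end{definition}

In words, any amount of mass may be matched with the origin. Multiplying
couplings by a constant shows that
$\W_*(r\nu^1,r\nu^2)^2=r\,\W_*(\nu^1,\nu^2)^2$ for $r\ge0$.

In this section and the next, $\bar\nu\in\M_2(\Omega_1)$ is fixed and
$\nu\in\M_2(\Omega_d)$ has marginals $\bar\nu$. An extended coupling of $\nu$ and
$\nu\co$ is carried by the pairs $(\sbf,t\one)$ with $t\ge0$. We may therefore
view it as a measure $\gamma$ on the pairs
$(\sbf,t)\in[0,+\infty)^d\times[0,+\infty)$ whose first marginal equals $\nu$ on
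$\Omega_d$ and whose second marginal equals $\bar\nu$ on $\Omega_1$. We call such
a measure a \emph{plan for} $\nu$. Its mass at $(\zero,0)$ plays no role. Put
\[
\Sigma(\sbf)=s_1+\dots+s_d,\qquad
G(\gamma)=\int\Sigma(\sbf)\,t\,\ddr\gamma(\sbf,t),\qquad
C(\nu)=\sup_\gamma G(\gamma),
\]
where $\gamma$ ranges over the plans for $\nu$. We call $G(\gamma)$ the
\emph{gain} of $\gamma$. Integrating the identity
$\|\sbf-t\one\|^2+2\Sigma(\sbf)t=\|\sbf\|^2+d\,t^2$ against a plan shows that
$C(\nu)$ is finite and that
\begin{equation}
\label{eq:gain}
\W_*(\nu,\nu\co)^2=2d\,M_2(\bar\nu)-2\,C(\nu).
\end{equation}
Our task is thus to show that $\nu^\perp$ minimizes $C$.

The idea is visible on a single jump. Under independence the jump $(1,3)$ is
split into $(1,0)$ and $(0,3)$. If these have partners $t_1$ and $t_2$, they gain
$t_1+3t_2$. Now match the whole jump with $t_1$ with probability $1/4$ and with
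$t_2$ with probability $3/4$. It gains $4(t_1/4+3t_2/4)$, which is the same
amount, and it uses only one of the two partners. In general, for
$\sbf\in\Omega_d$ let
\[
w_j(\sbf)=\frac{s_j}{\Sigma(\sbf)},\qquad
\theta(\sbf)=\sum_{j=1}^d w_j(\sbf)\big(1-w_j(\sbf)\big).
\]
The function $\theta$ is nonnegative and vanishes exactly on the axes.

\begin{proposition}
\label{th:merge}
For every plan $\gamma$ for $\nu^\perp$ there is a plan $\gamma'$ for $\nu$ such
that $G(\gamma')=G(\gamma)$ and, for all $a,b>0$,
\begin{equation}
\label{eq:waste}
\int_{\{\Sigma>a\}}\theta\,\ddr\nu
\le\gamma'(\Sigma>a,\ t\le b)+\gamma'(\Sigma=0,\ t>b).
\end{equation}
\end{proposition}

The two terms on the right measure large jumps with small partners, and large
partners left unused. The second step says that, under infinite activity, a plan
with nearly maximal gain has little of either.

\begin{proposition}
\label{th:exchange}
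Let $\bar\nu(\Omega_1)=+\infty$. For every $a>0$ there is $b>0$ such that every
plan $\gamma$ for $\nu$ satisfies
\[
\max\big\{\gamma(\Sigma>a,\ t\le b),\ \gamma(\Sigma\le b,\ t>a)\big\}
\le\frac{2}{ab}\,\big(C(\nu)-G(\gamma)\big).
\]
\end{proposition}

\section{Evaluation of the supremum}
\label{sec:eval}

The two propositions identify the denominator of \eqref{eq:index} and the only
L\'evy measure that attains it.

\begin{theorem}
\label{th:max}
If $\nu\in\M_2(\Omega_d)$ has marginals $\bar\nu$, then
$\W_*(\nu,\nu\co)\le\W_*(\nu^\perp,\nu\co)$. When $\bar\nu(\Omega_1)=+\infty$,
equality forces $\nu=\nu^\perp$.
\end{theorem}

No regularity is asked of $\nu$ or $\bar\nu$. In particular, atoms need no
separate treatment.

\section{Example}
\label{sec:example}

The last assertion of Theorem~\ref{th:max} can fail when $\bar\nu$ is finite.
Take $d=2$, $\bar\nu=\delta_1+\delta_2$ and
$\nu=\delta_{(2,0)}+\delta_{(0,2)}+\delta_{(1,1)}$. Both $\nu$ and $\nu^\perp$
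are carried by $\{\Sigma\le2\}$, so no plan for either gains more than
$2\int t\,\ddr\bar\nu=6$. For both, this value is reached by matching $(2,0)$
with $t=2$, matching $(0,2)$ with $t=1$, and matching everything else with $t=0$.
Hence $C(\nu)=C(\nu^\perp)$ although $\nu\ne\nu^\perp$. Here the jump $(1,1)$ is
left without a partner at no loss, which is what Proposition~\ref{th:exchange}
rules out under infinite activity.

\bigskip
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\appendix

\section{Preliminaries}

The only outside result we need is disintegration. If a Borel measure $\gamma$ on
$\Omega_d\times[0,+\infty)$ has a $\sigma$-finite first marginal $\rho$, then
$\gamma(\ddr\sbf,\ddr t)=\rho(\ddr\sbf)K(\sbf,\ddr t)$ for some probability
kernel $K$. This is the existence of regular conditional distributions
\citep[Theorem~6.3]{Kallenberg2002}, applied on each piece of a countable
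partition of $\Omega_d$ into sets of finite $\rho$-mass.

\section{Proofs of Section~\ref{sec:wass}: Wasserstein distance from complete
dependence}

\begin{proof}[Proof of Proposition~\ref{th:merge}]
Let $\gamma_0$ be the restriction of $\gamma$ to $\{\sbf=\zero\}$, and
disintegrate the rest of $\gamma$ as $\nu^\perp(\ddr\sbf)K(\sbf,\ddr t)$. For
$j=1,\dots,d$ set
\[
m_j(\ddr\sbf,\ddr t)=\nu(\ddr\sbf)\,K(s_j\ebf_j,\ddr t)
\qquad\text{on }\{s_j>0\}.
\]
Since $\nu$ has marginals $\bar\nu$, every Borel function $f\ge0$ satisfies
\begin{equation}
\label{eq:split}
\int f\,\ddr\gamma=\int f\,\ddr\gamma_0
+\sum_{j=1}^d\int f(s_j\ebf_j,t)\,\ddr m_j .
\end{equation}
Define $\gamma'$ by
\begin{equation}
\label{eq:merged}
\int f\,\ddr\gamma'=\int f\,\ddr\gamma_0
+\sum_{j=1}^d\int
\big[w_j(\sbf)f(\sbf,t)+(1-w_j(\sbf))f(\zero,t)\big]\,\ddr m_j .
\end{equation}
If $f$ depends only on $t$, then \eqref{eq:split} and \eqref{eq:merged} agree. If
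$f$ depends only on $\sbf$ and vanishes at $\zero$, then \eqref{eq:merged} equals
$\sum_j\int w_jf\,\ddr\nu=\int f\,\ddr\nu$, because $w_j$ vanishes on $\{s_j=0\}$
and $\sum_jw_j=1$. So $\gamma'$ is a plan for $\nu$. For $f=\Sigma(\sbf)t$, both
\eqref{eq:split} and \eqref{eq:merged} equal $\sum_j\int s_jt\,\ddr m_j$, so
$G(\gamma')=G(\gamma)$.

Finally, let $f$ be the indicator of
$\{\Sigma>a,\ t\le b\}\cup\{\Sigma=0,\ t>b\}$. Where $\Sigma(\sbf)>a$, the
bracket in \eqref{eq:merged} equals $w_j$ if $t\le b$ and $1-w_j$ if $t>b$. In
either case it is at least $w_j(1-w_j)$. Integrating and summing over $j$ gives
\eqref{eq:waste}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:exchange}]
Both $\nu$ and $\bar\nu$ have infinite mass and are finite away from the origin.
We can therefore choose $b>0$ so small that
\[
\bar\nu(t>2b)\ge2\,\nu(\Sigma>a/2),\qquad
\nu(\Sigma>2b)\ge2\,\bar\nu(t>a/2).
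\]
Let $E=\{\Sigma>a,\ t\le b\}$ and $F=\{\Sigma\le a/2,\ t>2b\}$. Put
$m=\gamma(E)$, which we may assume positive. The marginal constraints and the
first condition on $b$ give
\[
m\le\nu(\Sigma>a/2)\le\bar\nu(t>2b)-\nu(\Sigma>a/2)\le\gamma(F)<+\infty .
\]
Draw $(\bm S,T)$ and $(\bm S',T')$ independently from the normalized restrictions
of $\gamma$ to $E$ and to $F$. Writing $\Law$ for the law, exchange their
partners:
\[
\hat\gamma=\gamma-m\Law(\bm S,T)-m\Law(\bm S',T')
+m\Law(\bm S,T')+m\Law(\bm S',T).
\]
This is a positive measure, because $E$ and $F$ are disjoint and
$m\le\gamma(F)$. It has the same marginals as $\gamma$, so it is a plan for
$\nu$. Hence
\[
C(\nu)-G(\gamma)\ge G(\hat\gamma)-G(\gamma)
=m\,\mathbb{E}\big[(\Sigma(\bm S)-\Sigma(\bm S'))(T'-T)\big]
\ge m\,\frac{ab}{2}.
\]
The other bound follows in the same way from the second condition on $b$, with
$E=\{\Sigma\le b,\ t>a\}$ and $F=\{\Sigma>2b,\ t\le a/2\}$.
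\end{proof}

\section{Proofs of Section~\ref{sec:eval}: Evaluation of the supremum}

\begin{proof}[Proof of Theorem~\ref{th:max}]
Proposition~\ref{th:merge} gives $C(\nu^\perp)\le C(\nu)$. By \eqref{eq:gain},
this is the stated inequality.

Now let $\bar\nu(\Omega_1)=+\infty$ and fix $a>0$. Apply
Proposition~\ref{th:exchange} to $a$ to obtain $b$, and then to $b$ to obtain
$c$. Let $\gamma$ be any plan for $\nu^\perp$, and let $\gamma'$ be the plan for
$\nu$ given by Proposition~\ref{th:merge}. Then
\begin{align*}
\int_{\{\Sigma>a\}}\theta\,\ddr\nu
&\le\gamma'(\Sigma>a,\ t\le b)+\gamma'(\Sigma\le c,\ t>b)\\
&\le\Big(\frac{2}{ab}+\frac{2}{bc}\Big)\big(C(\nu)-G(\gamma)\big).
\end{align*}
As $b$ and $c$ do not depend on $\gamma$, we may replace $G(\gamma)$ by its
supremum $C(\nu^\perp)$. If $C(\nu)=C(\nu^\perp)$, the integral on the left is
thus zero for every $a>0$, so $\nu$ is carried by the axes. Its restriction to
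the $j$-th axis is then determined by its $j$-th marginal, and $\nu=\nu^\perp$.
\end{proof}

\section{Proofs of Section~\ref{sec:main}: Main result}

\begin{proof}[Proof of Theorem~\ref{th:main} and Remark~\ref{rem:finite}]
Let $\crv'$ be a CRV with the marginal laws of $\crv$. Taking $\bm\lambda$ on the
axes in \eqref{eq:levy} shows that $\nu'_A$ has marginals $\alpha(A)\bar\nu$.
Theorem~\ref{th:max} for these marginals and the scaling of $\W_*$ give
\[
\W_*\big(\nu'_A,\alpha(A)\nu\co\big)^2\le\alpha(A)\,\W_*(\nu^\perp,\nu\co)^2 ,
\]
with equality for $\crv'=\crv^\perp$. So the denominator in \eqref{eq:index} is
$\alpha(\X)\W_*(\nu^\perp,\nu\co)^2$. By scaling again, the numerator is
$\alpha(\X)\W_*(\nu,\nu\co)^2$.

Next, let $L=\{t\one:t\ge0\}$. Every plan for $\nu$ costs at least
$\int\operatorname{dist}(\sbf,L)^2\,\ddr\nu$. Hence $\W_*(\nu,\nu\co)=0$ implies
that $\nu$ is carried by $L$, and then $\nu=\nu\co$ by the marginal constraint.
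Conversely, the identity coupling gives $\W_*(\nu\co,\nu\co)=0$. Since $d\ge2$
and $\bar\nu\ne0$, we have $\nu^\perp\ne\nu\co$. The denominator is therefore
positive, and
\[
I_\W(\crv)=1-\frac{\W_*(\nu,\nu\co)^2}{\W_*(\nu^\perp,\nu\co)^2}.
\]
For fixed $\alpha$, the law of $\crv$ and the measure $\nu$ determine each other.
Thus (ii) follows from what we have just shown, while (i) and (iii) follow from
Theorem~\ref{th:max}. Infinite activity enters only through the equality case of
that theorem.
\end{proof}

\end{document}
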